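# The continuum limit of light propagation through black-hole lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

A lattice of black holes expands like a Friedmann–Lemaître–Robertson–Walker (FLRW) universe when its mass-to-spacing ratio $\mu$ is small, but it has a different Hubble diagram. Simulations have pointed to the Empty-Beam Approximation (EBA) as the best description. We determine the limit $\mu\to0$ of the luminosity distance $D_{\rm L}(z)$ at all redshifts, for the weak-field lattice metric with arbitrary corrections of the next order. On every line of sight from a cell vertex that stays away from the holes, the limit is the geometric mean of two Dyer–Roeder distances with opposite, explicitly computed smoothness parameters. On the face diagonal it falls below the EBA and vanishes at a finite redshift. For a generic observer there is no deterministic limit. Instead, the distribution of $D_{\rm L}$ over the sky converges to a universal law, that of a system of thin lenses on a random lattice. This law is non-degenerate at every redshift and lies strictly below the EBA up to the first caustic. At small $z$ the relative deficit is $z^4$ times a random variable whose tail we compute.

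## 1 Introduction

Black-hole lattices (BHLs) are cosmologies in which all the mass is concentrated in a periodic array of compact objects [2]. Light crosses them in vacuum, so they offer a direct test of whether a fluid model predicts the correct distances.

Bentivegna, Korzyński, Hinder and Gerlicher [1] traced rays along a cell edge and a face diagonal of a numerical BHL. They found that the EBA [3, 4] fits $D_{\rm L}(z)$ better than the FLRW models they tried, and that the FLRW relation is not recovered as $\mu\to0$. Their extrapolation was restricted to very small redshifts. Their argument for the EBA was heuristic and did not evaluate the Weyl curvature.

Other work has addressed parts of the problem. Bruneton and Larena [5] computed distances perturbatively for $z\ll1$, and found that the expansion fails for compact masses. Sanghai, Fleury and Clifton [6] traced many rays, including the two of [1], through a post-Newtonian lattice. They noted that symmetry removes Weyl focusing on the edge, as also used in [7]. An [8] solved single-plane lensing by a regular grid with elliptic functions. For randomly placed masses, Holz and Wald [9] argued that the lensing statistics have a small-mass limit, and later treatments use diffusion [10] or jump processes [11]. To our knowledge, the continuum limit of a BHL has not been determined on the face diagonal or in a generic direction.

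Here we obtain it in both cases. For special directions we average the field along the ray, as in Lindhard's theory of channelling [13]. For generic directions, the Einstein radius of a hole scales like the scatterer radius in the Boltzmann–Grad limit of the periodic Lorentz gas, and we use an equidistribution theorem of Marklof and Strömbergsson [12]. That theorem describes the holes near a straight line. The additional work is to control the unscreened deflections from all the other holes, and to show that the deflected ray avoids close encounters.

Section 2 fixes the observables. Section 3 defines the spacetimes and gives three estimates. The results are in section 4 and are discussed in section 5. The appendices contain the longer computations. We use geometric units with $H_0=1$.

## 2 Fundamentals of light propagation

Consider a past-directed null geodesic with tangent $k$, affine parameter $\lambda$, unit frequency at the observer and a parallel screen $e_1,e_2$. Its Jacobi matrix obeys

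$$\frac{d^2J}{d\lambda^2}=\mathcal RJ,\qquad \mathcal R_{AB}=-R(e_A,k,e_B,k),\qquad J(0)=0,\qquad \frac{dJ}{d\lambda}(0)=\mathbb 1 .$$

The distances are $D_{\rm A}=|\det J|^{1/2}$ and $D_{\rm L}=(1+z)^2D_{\rm A}$ [14]. If $g=\Omega^2\hat g$, we may compute in $\hat g$, divide frequencies by $\Omega$, and multiply $D_{\rm A}$ by the value of $\Omega$ at the source.

### 2.1 Homogeneous cosmologies and partially filled beams

Fix a flat FLRW model with dust and, possibly, a cosmological constant. Let $s$ be conformal look-back time, $a(s)$ the scale factor with $a(0)=1$, and $f=3\Omega_m/(2a)$. Fix any $S$ smaller than the conformal age.

The Dyer–Roeder luminosity distance with smoothness parameter $\alpha$ is $J_\alpha/a$, where

$$J_\alpha''=(1-\alpha)fJ_\alpha,\qquad J_\alpha(0)=0,\qquad J_\alpha'(0)=1 .$$

The value $\alpha=1$ gives FLRW and $\alpha=0$ gives the EBA. We allow any real $\alpha$. In the Einstein–de Sitter (EdS) model,

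$$\frac{J_\alpha}{a}=\frac4\beta(1+z)^{3/4}\sinh\Big[\frac\beta4\ln(1+z)\Big],\qquad \beta=\sqrt{25-24\alpha}. \tag{2.1}$$

For $w\ge0$ we define

$$D_w=\frac{|J_wJ_{-w}|^{1/2}}{a}, \tag{2.2}$$

so that $D_0$ is the EBA.

### 2.2 Geodesics and observer classes

The holes have mass $M$ and comoving positions $L\mathbb Z^3$, with $M/L^3=3\Omega_m/8\pi$ fixed. Thus $\mu=M/L\propto L^2$, and the continuum limit is $L\to0$.

The observer is at $Lq$, with $q\notin\mathbb Z^3$. Observer and sources are at rest in the coordinates. A ray with initial spatial direction $v$ is written as

$$x=Lq+\xi v+Y(\xi),\qquad Y\perp v,\qquad 0\le\xi\le S .$$

From now on a prime denotes $d/d\xi$. We treat the vertex observer of [1], $q=(\frac12,\frac12,\frac12)$, and all observers with $q\notin\mathbb Q^3$.

## 3 Light propagation in BHLs

### 3.1 The weak-field metric

Let $\varphi$ be the periodic, zero-mean solution of $\Delta\varphi=2\big(\sum_{n\in\mathbb Z^3}\delta_n-1\big)$. Its singular part at the origin is $U(x)=-1/(2\pi|x|)$. Let $d$ be the coordinate distance to the nearest hole, and put

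$$\Phi=\tfrac12L^2f(s)\,\varphi(x/L),$$

so that $\Phi\simeq-M/(ad)$ near a hole. We consider any family of metrics which, in the region $d\ge L^2$, has the form

$$g=a^2(1-2\Phi)\,\hat g,\qquad \hat g=-(1+4\Phi)\,ds^2+dx\cdot dx+r_{\alpha\beta}\,dx^\alpha dx^\beta , \tag{3.1}$$

with a smooth remainder satisfying

$$|\partial^m r|\le CL^4d^{-1-m},\qquad m=0,1,2. \tag{3.2}$$

Nothing is assumed closer to the holes.

This is the Newtonian-gauge form of the weak-field lattice of [1, section 3]; see also [15]. At $d\sim L$, condition (3.2) allows the $O(\mu^{3/2})$ remainder of [1]. It also allows terms quadratic in $\Phi$ throughout the region. For $r=0$, the Friedmann equation cancels the uniform term in $\Delta\Phi$, and $\Phi\propto1/a$ solves the linearised momentum constraint. The vacuum equations then hold up to $O(L^4d^{-3})$, while the curvature is of size $L^3d^{-3}$.

All results below concern exact null geodesics of (3.1).

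### 3.2 The ray equations

**Lemma 1.** *Suppose that $d\ge d_*\ge L^2$ along a segment $0\le\xi\le\xi_1\le S$ of the ray, and that*

$$\theta=L+\int_0^{\xi_1}L^3d^{-2}\,d\xi$$

*is sufficiently small. Then the ray and its Jacobi matrix in $\hat g$ satisfy*

$$Y''=-2\nabla_\perp\Phi+e_1,\qquad J'=(1+e_3)P,\qquad P'=(-2\nabla_\perp^2\Phi+e_2)J, \tag{3.3}$$

*where $\nabla_\perp^2$ is the transverse Hessian, $\Phi$ is evaluated at $s=\xi$, and*

$$\|e_1\|_{L^1}\le C\theta^2,\qquad \|e_2\|_{L^1}\le C\theta^2/d_*,\qquad \|e_3\|_\infty\le C\theta .$$

*Moreover $(1+z)\,a(\xi)=1+O(\theta)$ and $D_{\rm L}=(1+O(\theta))\,|\det J|^{1/2}/a(\xi)$.*

The proof is in appendix A.

The force in (3.3) varies rapidly, so we work with its primitive. For a force $F(\xi,y)$, set $A=\int_{(0,\xi]}F$ and $B=\partial_yA$. With $p=y'-A$ and $\Pi=J'-BJ$, the equations $y''=F$ and $J''=(\partial_yF)J$ become

$$y'=p+A,\qquad p'=-By',\qquad J'=\Pi+BJ,\qquad \Pi'=-BJ'-(y'\!\cdot\partial_yB)J. \tag{3.4}$$

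The equivalence also holds when $F$ is an absolutely convergent sum of impulses. We call $A$ *admissible* if it is measurable in $\xi$ and its $y$-derivatives of orders $0$ to $3$ are bounded by some $C_0$.

**Lemma 2.** *For admissible $A$, system (3.4) has a unique global solution, and the flow of $(y,y')$ preserves volume.*

*Take the data $y=p=0$, $J=0$, $\Pi=\mathbb 1$. Replace $A$ by $\tilde A$ with the same bound, change the data by at most $\epsilon$, and add errors $e_1,e_2,e_3$ as in (3.3) with norms at most $\epsilon$, where $\epsilon\le1$. Then $(y,p,J,\Pi)$ changes by at most*

$$C\Big(\epsilon+\int_0^S\|A-\tilde A\|_{C^2(|y|\le C)}\,d\xi\Big),$$

*uniformly on $[0,S]$ or on any initial subinterval. The constant $C$ depends only on $C_0$ and $S$.*

*Proof.* The $(y,p)$ system is locally Lipschitz with linear growth, and the $(J,\Pi)$ system is linear. Solutions therefore exist and are bounded in terms of $C_0$ and $S$. The divergence of the $(y,p)$ vector field is $\operatorname{tr}B-\operatorname{tr}B=0$, and the map $(y,p)\mapsto(y,p+A)$ preserves volume.

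With errors present, define $\Pi=P-BJ$. The errors then add $e_1$ to $p'$, add $e_2J$ to $\Pi'$, and multiply $J'$ by $1+e_3$. Gronwall's inequality gives the estimate. ∎

### 3.3 The field of the distant holes

For a generic direction, the relevant transverse scale is that of the Einstein radius, $\ell=L^{3/2}\propto\sqrt M$. In the coordinates $(\xi,y=Y/\ell)$ the holes form the affine lattice of unit covolume

$$\mathcal L_L(v)=\big\{\big(L\,(n-q)\cdot v,\;L^{-1/2}(n-q)_\perp\big):n\in\mathbb Z^3\big\}.$$

We choose the transverse axes to depend smoothly on $v$ away from one point of the sphere. With $\psi=\varphi/L$, the leading terms of (3.3) are

$$y''=-f\nabla_y\psi,\qquad J''=-f(\nabla_y^2\psi)J .$$

Let $\mathcal L$ denote a random affine lattice of unit covolume in $\mathbb R^3$, distributed according to Haar measure. Its law is invariant under volume-preserving affine maps. We use two published facts.

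- **Equidistribution** [12, section 5]. If $q\notin\mathbb Q^3$ and $v$ has an absolutely continuous law on the sphere, then $\mathcal L_L(v)$ converges in distribution to $\mathcal L$ as $L\to0$.
- **Siegel's formula** [16]. For a Haar-random linear lattice, the mean number of nonzero vectors in a set equals its volume. Averaging over translations shows that the one- and two-point densities of $\mathcal L$ are both equal to 1.

For a lattice with points $(\xi_j,y_j)$ and a kernel $K$ on $\mathbb R^3$, define

$$[K]_\ell=\sum_j\frac1\ell K\Big(\frac{\xi-\xi_j}{\ell},\,y-y_j\Big),\qquad [K]_0=\sum_j\delta(\xi-\xi_j)\int K(t,y-y_j)\,dt .$$

By Poisson summation, the Fourier coefficient of $[K]_\ell$ at a dual lattice vector $(k_\parallel,k_\perp)$ is $\hat K(\ell k_\parallel,k_\perp)$, up to a phase. Write $K_\rho=\rho^{-3}K(\cdot/\rho)$. Call a scale $\rho\ge1$ *resonant* if some nonzero dual vector satisfies

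$$|(\ell k_\parallel,k_\perp)|\le\rho^{-1},\qquad |k_\parallel|\le\rho^{3/2}.$$

**Lemma 3.** *Let $K$ be a Schwartz function with $\hat K$ supported in the unit ball, and let $\ell\ge0$. If $\rho$ is not resonant, then for all $y$ and all $\xi\le S$,*

$$\Big|\int_{(0,\xi]}f\,\big([K_\rho]_\ell-\hat K(0)\big)\Big|\le C\rho^{-3/2}.$$

*The constant is independent of $\ell$ and of the lattice, and is uniform for $K$ in bounded sets of Schwartz functions.*

*The probability that $\rho$ is resonant is at most $C\rho^{-1/2}$. This holds for $\mathcal L_L(v)$ with $v$ uniform and $\ell=L^{3/2}$, and for $\mathcal L$ with $\ell=0$.*

The proof is in appendix B.

Choose a smooth radial function $\chi$ that equals 1 near the origin and is supported in the unit ball. Define kernels $N_R$ and $V$ by

$$\hat N_R=(1-\chi(Rk))\,\hat U,\qquad \hat V=(\chi(k)-\chi(2k))\,\hat U .$$

The kernel $N_R$ is the potential of a point mass screened by a smooth cloud of radius $R$. It differs from $U$ by a smooth function and decays rapidly at infinity. Since $N_{2\rho}-N_\rho=\rho^2V_\rho$, comparison of Fourier coefficients gives

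$$\psi=[N_R]_\ell+\sum_{\rho=R,2R,4R,\dots}\rho^2[V_\rho]_\ell . \tag{3.5}$$

We call these two terms the near field and the far field. Apply Lemma 3 to the derivatives of $V$. If none of $R,2R,\dots$ is resonant, the primitive of the far-field force satisfies

$$\sup_{\xi,y}|\partial_y^mA_{\rm far}|\le C_mR^{-1/2-m}. \tag{3.6}$$

For uniform $v$, the probability that this hypothesis fails is $O(R^{-1/2})$, uniformly in $L$.

## 4 Results

### 4.1 Lines of sight that avoid the holes

Let $q=(\frac12,\frac12,\frac12)$. The closure $H$ of $\mathbb Rv$ in $\mathbb R^3/\mathbb Z^3$ is a subtorus. The line $q+\mathbb Rv$ stays a positive distance from $\mathbb Z^3$ exactly when $0\notin q+H$. This happens in two cases:

- **(a)** $v$ is parallel to a primitive integer vector with at least one even component.
- **(b)** $v$ is parallel to no integer vector, but is orthogonal to a primitive integer vector whose components have odd sum.

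In case (a), project along $v$ onto the complex plane. After a rotation and a dilation, $\mathbb Z^3$ projects to $\mathbb Z+\tau\mathbb Z$ with $\operatorname{Im}\tau>0$, and $q$ projects to a half-period $\zeta$. Define

$$w=\Big|\,1-\pi\operatorname{Im}\tau\sum_{m\in\mathbb Z}\frac1{\sin^2\pi(\zeta+m\tau)}\Big|. \tag{4.1}$$

In case (b), set $w=1$.

**Theorem 1.** *In cases (a) and (b), $(1+z)a\to1$ and $D_{\rm L}\to D_w$ as $\mu\to0$, uniformly on $[0,S]$.*

*Proof.* Put $u=Y/L$. While $|u|$ is below a small fixed constant, we have $d\ge cL$ and hence $\theta=O(L)$. Lemma 1 gives

$$u''=-f\nabla_\perp\varphi(q+\xi v/L+u),$$

together with the corresponding Jacobi equation, with all error norms $O(L)$. Smoothing $\varphi$ in small balls that these rays do not enter makes the primitive of the force admissible, uniformly in $L$.

Let $\bar\varphi$ be the average of $\varphi$ over translations by $H$. By Weyl's equidistribution theorem, the primitive and its derivatives converge to those of the force $-f\nabla_\perp\bar\varphi(q+u)$.

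Since $\varphi$ is even and $2q\in\mathbb Z^3$, we have $\nabla\bar\varphi(q)=0$, so the limiting ray is $u=0$. By Lemma 2 the true ray converges to it, and in particular never leaves the region considered. Its Jacobi matrix converges to the solution of $J''=-f\,\nabla_\perp^2\bar\varphi(q)\,J$.

The Hessian has trace $-2$, so its eigenvalues can be written as $-1\pm w$. Then $J=\operatorname{diag}(J_w,J_{-w})$ in its eigenbasis. In case (b), $\bar\varphi$ depends on one coordinate only, so the eigenvalues are $0$ and $-2$, and $w=1$. In case (a), appendix C gives (4.1). ∎

On the edge, fourfold symmetry gives $w=0$, which recovers the known EBA behaviour. On the face diagonal, appendix C gives

$$w=\frac{\Gamma(1/8)^2\,\Gamma(3/8)^2}{16\sqrt2\,\pi^2}=1.4281\ldots \tag{4.2}$$

The mean Weyl term on this ray is thus larger than the Ricci term that the EBA removes. In an EdS background, (2.1) gives the following ratios to the EBA.

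| | $z=1$ | $z=3$ | $z=6$ |
|---|---|---|---|
| Edge | 1 | 1 | 1 |
| Irrational direction in a face | 0.997 | 0.972 | 0.923 |
| Face diagonal | 0.995 | 0.941 | 0.839 |
| Smooth EdS | 0.889 | 0.645 | 0.448 |

The value (4.2) exceeds $25/24$, so $J_w$ oscillates. The face diagonal therefore has a caustic at $\ln(1+z)=4\pi/\sqrt{24w-25}$, that is, at $z\simeq61$.

### 4.2 The limiting lens system

Let $n_R(y)=\int N_R(t,y)\,dt$. This is the thin-lens potential $\pi^{-1}\ln|y|$, screened at radius $R$. Place one such lens at each point of $\mathcal L$, and consider

$$y''=-\sum_{0<\xi_j\le S}f(\xi_j)\,\delta(\xi-\xi_j)\,\nabla n_R(y-y_j),\qquad y(0)=y'(0)=0, \tag{4.3}$$

together with its Jacobi equation.

**Proposition.** *Almost surely, the solution of (4.3) meets no lens for all large $R$. As $R\to\infty$, the ray and its Jacobi matrix converge uniformly on $[0,S]$ to a limit $(y,J)$.*

*Proof.* We first *soften* the lenses, by replacing $U$ inside a ball of radius $c$ with a smooth function. This makes $N_R$ a Schwartz function and leaves $n_R$ unchanged for $|y|\ge c$. The softened primitive $A^{R,c}$ is admissible for every lattice.

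By Lemma 3 and the Borel–Cantelli lemma, almost surely only finitely many dyadic scales are resonant. By (3.6), $A^{R,c}$ converges uniformly, with its derivatives, to an admissible $A^c$ along dyadic $R$. Intermediate values $\rho\le R\le2\rho$ are covered by applying Lemma 3 to $N_R-N_\rho$. Lemma 2 then gives convergence of the softened rays and their Jacobi matrices.

To remove the softening we use a mass-transport argument, of the kind used for point shifts in [17]. We claim that, for finite $R$ and any function $F\ge0$, the softened ray satisfies

$$\mathbb E\sum_{0<\xi_j\le S}F\big(y(\xi_j)-y_j\big)=S\int F\,d^2y. \tag{4.4}$$

Let $\gamma(\xi)=\gamma_0+\gamma_1\xi$ range over the affine functions with values in $\mathbb R^2$, with measure $d\gamma=d^2\gamma_0\,d^2\gamma_1$. Let $y_\gamma$ be the ray with the same initial data as $\gamma$. The sheared lattice $\mathcal L-\gamma=\{(\xi_j,y_j-\gamma(\xi_j))\}$ has the same law as $\mathcal L$, and its ray with zero data is $y_\gamma-\gamma$.

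Take a probability density $\omega$ on $\mathbb R^2\times\mathbb R^2$, and multiply the $j$-th term of (4.4) by

$$1=\int\omega\big(y_j+\gamma(\xi_j),\;y'(\xi_j)+\gamma_1\big)\,d\gamma .$$

For each $\gamma$, replace $\mathcal L$ by $\mathcal L-\gamma$ in the expectation. The left side of (4.4) becomes

$$\mathbb E\sum_{0<\xi_j\le S}\int F\big(y_\gamma(\xi_j)-y_j\big)\,\omega\big(y_j,y_\gamma'(\xi_j)\big)\,d\gamma .$$

By Lemma 2, the map $\gamma\mapsto(y_\gamma(\xi_j),y'_\gamma(\xi_j))$ is a volume-preserving bijection. The expression therefore equals $\int F$ times $\mathbb E\sum_j\int\omega(y_j,p)\,d^2p$. The last factor is $S$, because $\mathcal L$ has unit density. This proves (4.4).

Let $E_c$ be the event that the limiting softened ray has $|y(\xi_j)-y_j|\ge2c$ for every lens with $0<\xi_j\le S$. Equation (4.4) and Fatou's lemma give

$$\mathbb P(E_c)\ge1-4\pi c^2S. \tag{4.5}$$

On $E_c$ and for large $R$, the softened ray avoids all the softened discs, so it solves (4.3). Letting $c\to0$ completes the proof. ∎

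We write $D_\infty=|\det J|^{1/2}/a$ for the resulting random luminosity distance.

### 4.3 Continuum limit for a generic line of sight

**Theorem 2.** *Let $q\notin\mathbb Q^3$, and let $v$ have any absolutely continuous law on the sky. As $\mu\to0$:*

1. *with probability tending to one, the ray stays in the region $d\ge L^2$ up to $\xi=S$;*
2. *$(1+z)a\to1$ uniformly, in probability;*
3. *$D_{\rm L}$ converges in distribution in $C[0,S]$ to $D_\infty$.*

The limit is independent of the observer, of the patch of sky and of the remainder $r$. Since $D_{\rm L}$ does not involve $\chi$, the law of $D_\infty$ is also independent of the choice of screening.

*Proof.* Take a sequence $L\to0$. By equidistribution and Skorokhod's representation theorem, we may assume that $\mathcal L_L(v)\to\mathcal L$ almost surely. Almost surely $\mathcal L$ has no point on the plane $\xi=0$. Fix $c>0$, and let $A_L^c$ be the primitive of $-f\nabla_y\psi$ with softened holes. The softening does not change $\psi$ where $d\ge c\ell$.

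*Step 1: convergence of the forces.* Split $A^c_L$ as in (3.5). For fixed $R$, the contribution of a hole to the near part, and to its derivatives, is at most

$$C\big(1+|y-y_j|+\operatorname{dist}(\xi_j,[0,S])\big)^{-4}.$$

A convergent sequence of lattices is uniformly discrete, so the near parts are admissible with a common bound. By dominated convergence they tend to $A^{R,c}$, with derivatives and locally uniformly in $y$, at every $\xi$ that is not one of the $\xi_j$.

By (3.6), the far parts of $A^c_L$ and $A^c$ are $O(R^{-1/2})$, outside an event whose probability tends to zero as $R\to\infty$, uniformly in $L$. For non-uniform $v$ this follows by absolute continuity.

Hence the admissibility bounds of $A_L^c$ are bounded in probability, and $\int_0^S\|A^c_L-A^c\|_{C^2}\,d\xi\to0$ in probability on every disc.

*Step 2: an estimate on the straight line.* Let $d_0(\xi)$ be the distance from $Lq+\xi v$ to the nearest hole. For uniform $v$,

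$$\mathbb E\int_0^S\frac{L^3}{d_0^2}\,d\xi=\frac{L^2}{4\pi}\int_{|x|\le S/L}\frac{d^3x}{|x|^2\operatorname{dist}(q+x,\mathbb Z^3)^2}\le CL .$$

By Markov's inequality, the integral is at most $L^{7/8}$ with probability tending to one. The same then holds for any absolutely continuous law.

*Step 3: the true ray.* Work on the event $E_c$. Let $y_L$ be the true ray in scaled coordinates, and let $[0,\xi_L]$ be the largest subinterval of $[0,S]$ on which $|y_L-y|\le c/2$.

For small $L$ we have $d\ge c\ell$ on this interval. Otherwise a subsequence of holes would converge to a point of $\mathcal L$ with $0\le\xi_j\le S$ and $|y(\xi_j)-y_j|\le3c/2$, which $E_c$ excludes.

It follows that $d_0\le d+\ell\sup|y_L|\le Cd$, so Step 2 gives $\theta=O(L^{7/8})$. Apply Lemma 1 with $d_*=c\ell$. In the scaled equations the errors are

$$\|e_1/\ell\|_{L^1}+\|e_2\|_{L^1}+\|e_3\|_\infty=O\big(L^{7/4-3/2}\big)=O\big(L^{1/4}\big).$$

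By Step 1 and Lemma 2, $y_L-y$ and $J_L-J$ tend to zero in probability, uniformly on $[0,\xi_L]$. Therefore $\xi_L=S$ with probability tending to one on $E_c$. The last sentence of Lemma 1 gives the redshift and the distance. Finally, let $c\to0$ and use (4.5). ∎

### 4.4 Comparison with the EBA

**Theorem 3.**

1. *Almost surely, $D_\infty/D_0$ decreases strictly from the value 1 until the first zero of $\det J$.*
2. *Every curve $D_w$, $w\ge0$, belongs to the support of the law of $D_\infty$. At every $z>0$, the support of $D_\infty(z)$ contains the interval $[0,D_0(z)]$.*

Thus no deterministic distance–redshift relation describes the continuum limit at any positive redshift.

*Proof of 1.* Work on $E_c$, and define the integrated tidal matrix

$$T(\xi)=B(\xi,y(\xi))-\int_0^\xi y'\!\cdot\partial_yB .$$

It is the uniform limit of the corresponding sums $-\sum_{0<\xi_j\le\xi}f(\xi_j)\nabla^2n_R$ along the screened rays. So $T$ is symmetric and right-continuous with left limits.

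Almost surely the $\xi_j$ are distinct, by Siegel's formula, and therefore dense. At each of them, $T$ has a trace-free jump with eigenvalues $\pm f/(\pi|y-y_j|^2)$.

Let $X$ be the kernel with $\hat X=\chi$. Then $\Delta N_R=2\delta-2X_R$, so at finite $R$ the trace of the sum is $2\int f[X_R]_0$, evaluated along the ray. Apply Lemma 3 to $X$ and to its gradient, and integrate by parts to account for the motion of the ray. This gives $\operatorname{tr}T=2\int_0^\xi f$.

Equation (3.4) implies $(J'-TJ)'=-TJ'$. Before the first zero of $\det J$, the matrix $Q=J'J^{-1}$ is therefore symmetric and obeys $(Q-T)'=-Q^2$.

Let $b=(\det J)^{1/2}$. Let $\sigma$ and $T^\circ$ be the trace-free parts of $Q$ and $T$, and let $\pm|\sigma|$ be the eigenvalues of $\sigma$. We obtain the Sachs equations

$$b''=(f-|\sigma|^2)\,b,\qquad \sigma=T^\circ-\frac1{b^2}\int_0^\xi(b^2)'\,T^\circ . \tag{4.6}$$

Taking the Wronskian with $J_0$ gives

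$$\Big(\frac b{J_0}\Big)'=-\frac1{J_0^2}\int_0^\xi|\sigma|^2\,b\,J_0 . \tag{4.7}$$

The function $\sigma$ has nonzero jumps in every interval, so the integral is strictly positive. Since $b/J_0=D_\infty/D_0$, the claim follows. ∎

*Proof of 2.* Take a planar lattice $\mathcal V$ of unit covolume, with basis $v_1,v_2$, and a half-period $u_0$. Let $w$ be given by (4.1), and let $\bar\varphi$ be the periodic potential of appendix C. For large $h$ and $\alpha_1,\alpha_2\in[0,1]$, consider the lattice generated by

$$(h^{-2},0),\qquad(h^{-2}\alpha_1,hv_1),\qquad(h^{-2}\alpha_2,hv_2),$$

translated by $(0,-hu_0)$. It consists of dense strings parallel to the $\xi$-axis.

Its dual vectors have $k_\parallel=nh^2$ with $n\in\mathbb Z$. Put $R=R_0h$ with $R_0$ large and fixed. The vectors with $n=0$ then cause no resonance at scales $\rho\ge R$.

For $n\ne0$ and uniform $(\alpha_1,\alpha_2)$, the component $k_\perp$ is uniform modulo $h^{-1}\mathcal V^*$, where $\mathcal V^*$ is the dual of $\mathcal V$. The mean number of resonant vectors at scale $\rho$ is thus at most

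$$(2\rho^{3/2}h^{-2})(\pi\rho^{-2}h^2)=2\pi\rho^{-1/2}.$$

So for large $h$, and for at least half of the pairs $(\alpha_1,\alpha_2)$, none of $R,2R,\dots$ is resonant.

Now use the variable $u=y/h$. By (3.6), the far-field primitive and its derivatives are $O(h^{-3/2})$. The near field consists of impulses $-h^{-2}f\nabla n_{R_0}(u-u_j)$, spaced by $h^{-2}$ along each string. Soften them at a small fixed radius in $u$. Near $u=0$, their primitive converges as a Riemann sum to that of $-f\nabla\bar\varphi(u_0+u)$, because $\chi(R_0k)=0$ for all nonzero $k\in\mathcal V^*$.

By Lemma 2, for large $h$ the ray stays near $u=0$, and $J$ is as close as we wish to $\operatorname{diag}(J_w,J_{-w})$, up to a rotation.

These estimates persist under small changes of $v_1,v_2$ (with the string spacing adjusted to keep unit covolume) and of the translation. They also persist under small shears, which only change the initial slope of the ray. Together with $\alpha_1,\alpha_2$, these parameters are local coordinates on the space of affine lattices. The lattices obtained therefore form a set of positive Haar measure.

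For $\zeta=\frac12$, expression (4.1) is continuous in $\tau$, vanishes for the square lattice $\tau=(1+i)/2$, and diverges as $\operatorname{Im}\tau\to\infty$. Hence every $w\ge0$ occurs. For fixed $\xi>0$, Sturm comparison gives some $w$ with $J_w(\xi)=0$. The last assertion follows by continuity in $w$. ∎

### 4.5 Small-redshift behaviour

Regard the $y_j$ as complex numbers, and define

$$\sigma_0(t)=\frac1{t^2}\sum_{0<\xi_j\le t}\frac{\xi_j^2}{\pi y_j^2},\qquad Z=\int_0^1t(1-t)\,|\sigma_0(t)|^2\,dt .$$

The sum is taken over increasing cylinders $|y_j|\le R$. The law of $Z$ contains no cosmological parameters.

**Theorem 4.** *As $z\to0$,*

$$\frac{1-D_\infty(z)/D_0(z)}{\frac94\Omega_m^2z^4}\longrightarrow Z\quad\text{in distribution}.$$

*The variable $Z$ is almost surely finite and positive, and*

$$\mathbb P(Z>x)\sim\frac1{6\sqrt{2x}}\qquad(x\to\infty).$$

*Proof.* We first check that $Z$ is well defined. In the Hilbert space $L^2(t(1-t)\,dt)$, the term of $\sigma_0$ due to lens $j$ has norm

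$$\frac{\xi_j(1-\xi_j)}{\sqrt2\,\pi|y_j|^2}. \tag{4.8}$$

Each term has zero angular mean, and $\mathcal L$ has unit one- and two-point densities. The sum over $|y_j|>\epsilon$ therefore converges in mean square, with second moment $O(\epsilon^{-2})$. Screening by $n_R$ multiplies the terms by bounded radial factors that tend to 1, so it gives the same limit.

Now put the source at $\xi=S$, where $S=z+O(z^2)$. The map $(\xi,y)\mapsto(\xi/S,S^{1/2}y)$ preserves the law of $\mathcal L$. It turns (4.3) into the same problem on $[0,1]$, with $f$ replaced by

$$S^2f(S\xi)=\kappa\,(1+O(S)),\qquad \kappa=\tfrac32\Omega_mS^2 .$$

For almost every fixed lattice, the softened primitive is then $O(\kappa)$. Hence $y=O(\kappa)$, and the ray avoids all sufficiently small softened discs. Also $b$ and $J_0$ both equal $\xi(1+O(\kappa))$, and $b'=1+O(\kappa)$.

Representing trace-free matrices by complex numbers, (4.6) gives $\sigma=\kappa\sigma_0+o(\kappa)$ uniformly. Integrating (4.7) then gives

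$$1-\frac{b(1)}{J_0(1)}=\kappa^2Z+o(\kappa^2).$$

Positivity of $Z$ follows from the jumps of $\sigma_0$.

For the tail, the mean number of lenses whose norm (4.8) exceeds $x$ is

$$\int_0^1\frac{t(1-t)}{\sqrt2\,x}\,dt=\frac1{6\sqrt2\,x}.$$

Take $\epsilon=x^{-1/3}$. The probability of two or more lenses with $|y_j|\le\epsilon$ is $O(x^{-4/3})$. By Chebyshev's inequality, the sum over $|y_j|>\epsilon$ has norm larger than $x^{9/10}$ with probability $O(x^{-17/15})$. Both probabilities are $o(1/x)$, so $\mathbb P(Z^{1/2}>x)\sim1/(6\sqrt2\,x)$. ∎

## 5 Discussion and conclusions

The redshift in a BHL converges to the FLRW value on all the lines of sight considered. The luminosity distance behaves differently. On the special lines it tends to the explicit curve $D_w$, and over the sky of a generic observer it tends to a non-degenerate random curve. For such an observer, decreasing the masses does not remove the scatter in the Hubble diagram.

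These results explain the success of the EBA in [1] and quantify its error. At small redshift, FLRW lies below the EBA by the fraction $\Omega_mz^2/4$. The special lines lie below it by only $w^2\Omega_m^2z^4/80$, and a generic line by $\frac94\Omega_m^2z^4Z$. A typical ray is thus much closer to the EBA than to FLRW. However, $Z$ has infinite mean, so the scatter is not that of a Gaussian Weyl noise of the kind used in [10]. At larger redshift the EBA error is substantial: on the face diagonal it is 16% at $z=6$.

On the edge, our limit differs from EdS by about 0.1% at $z=0.06$. The 5% offset extrapolated in [1] at that redshift is therefore not a property of the metrics (3.1). Those simulations contain strong tensor modes, which the authors attribute to the initial data, whereas (3.2) admits only modes of amplitude $O(\mu^{3/2})$.

Three limitations remain. First, the theorems apply to every family of metrics satisfying (3.1)–(3.2), but we have not constructed exact vacuum solutions in this class. Second, as in [1], the beams are infinitesimal, so a source of fixed finite size is a different problem. Third, Theorem 2 does not cover generic directions seen from a rational position such as the vertex. The limiting lattice is then not translation invariant, and the identity (4.4) is unavailable.

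## A Reduction of the geodesic and Jacobi equations

In the region $d\ge L^2$ we have $|\partial^m\Phi|\le CL^3d^{-1-m}$. A time derivative does not increase the power of $1/d$, and $d\le L$. Together with (3.2), this gives for the metric $\hat g$

$$\Gamma^i_{00}=2\partial_i\Phi+O(L^4d^{-2}),\qquad \Gamma^0_{0i}=2\partial_i\Phi+O(L^4d^{-2}),\qquad R_{0i0j}=2\partial_i\partial_j\Phi+O(L^4d^{-3}).$$

All other independent Christoffel symbols are $O(L^4d^{-2})$, and all other independent curvature components are $O(L^4d^{-3})$. Nonlinear terms are included in these remainders, because $L^3/d\le L$.

The Christoffel symbols are thus $O(L^3d^{-2})$, and their integral along the ray is $O(\theta)$. By Gronwall's inequality and continuity, parallel transport differs from the identity by $O(\theta)$. In particular $\xi$ remains a valid parameter, and

$$k=(1,v)+O(\theta),\qquad s=\xi+O(\theta),\qquad d\lambda/d\xi=1+O(\theta).$$

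The screen stays within $O(\theta)$ of the transverse coordinate axes.

Write $\dot x^\alpha=dx^\alpha/d\xi$. The geodesic equation in the parameter $\xi$ is

$$Y''=-\Gamma^\perp_{\alpha\beta}\dot x^\alpha\dot x^\beta+Y'\,\Gamma^\parallel_{\alpha\beta}\dot x^\alpha\dot x^\beta=-2\nabla_\perp\Phi+O(\theta L^3d^{-2}).$$

Likewise,

$$\frac{d\lambda}{d\xi}\,\mathcal R=-2\nabla_\perp^2\Phi+O(\theta L^3d^{-3}).$$

Replacing $s$ by $\xi$ in $\Phi$ produces errors of the same size. Setting $P=dJ/d\lambda$ and integrating the remainders proves (3.3) with the stated bounds.

Finally, the frequency in $\hat g$ is $1+O(\theta)$, and the conformal factor is $\Omega=a(\xi)(1+O(\theta))$. This gives the formulas for $z$ and $D_{\rm L}$. ∎

## B The far-field estimate

The argument is a version of Bohr's inequality for functions with a spectral gap.

Every bounded, rapidly decreasing function $F$ is dominated by a nonnegative Schwartz function with spectrum in the unit ball. To construct one, convolve $\sup_{|x'-x|\le1}|F(x')|$ with a suitable multiple of $|\eta|^2$, where $\eta$ is a nonzero Schwartz function with spectrum in the ball of radius $1/2$. Let $W$ be such a majorant of $K$.

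Fix $y$ and put $\nu=\rho^{3/2}$. Since $\rho$ is not resonant, both

$$m=[K_\rho]_\ell-\hat K(0)\qquad\text{and}\qquad [W_\rho]_\ell-\hat W(0)$$

annihilate every Schwartz function of $\xi$ with spectrum in $[-\nu,\nu]$. Also $|m|\le[W_\rho]_\ell+|\hat K(0)|$.

Let $\Theta$ be the primitive, vanishing at $-\infty$, of a Schwartz function with unit integral and spectrum in $[-1,1]$. The difference between $\Theta$ and the step function decreases rapidly. Let $G$ be a majorant of this difference of the kind just described.

The function $\Theta(\nu t)-\Theta(\nu(t-\xi))$ is annihilated by $m$. It differs from the indicator of $(0,\xi]$ by at most $G(\nu t)+G(\nu(t-\xi))$. Therefore

$$\Big|\int_{(0,\xi]}m\Big|\le\int\big[G(\nu t)+G(\nu(t-\xi))\big]\big([W_\rho]_\ell+|\hat K(0)|\big)\,dt=\frac{2\hat G(0)\big(\hat W(0)+|\hat K(0)|\big)}{\nu}.$$

An integration by parts inserts the weight $f$.

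It remains to bound the probability of resonance. For $\mathcal L$ with $\ell=0$, the resonant region has volume $2\pi\rho^{-1/2}$, and Siegel's formula applies to the dual lattice.

The dual vectors of $\mathcal L_L(v)$ are $(n\cdot v/L,\;L^{1/2}n_\perp)$ with $n\in\mathbb Z^3$. Resonance requires

$$0<|n|\le L^{-1/2}\rho^{-1},\qquad |n\cdot v|\le L\rho^{3/2}.$$

For a given $n$ and uniform $v$, the second condition has probability at most $L\rho^{3/2}/|n|$. Summing over $n$ gives at most $CL\rho^{3/2}\cdot L^{-1}\rho^{-2}=C\rho^{-1/2}$. ∎

## C The Weyl coefficient

In case (a), averaging along $v$ gives

$$\Delta\bar\varphi=2\Big(\mathcal A\sum_\omega\delta_\omega-1\Big),$$

where $\omega$ runs over the projected lattice and $\mathcal A$ is its covolume. The Hessian of $\bar\varphi$ is unchanged by dilations of the lattice, so we may take the lattice to be $\mathbb Z+\tau\mathbb Z$. The periodic solution is

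$$\bar\varphi(\zeta)=\frac{\operatorname{Im}\tau}{\pi}\ln|\vartheta_1(\pi\zeta\,|\,\tau)|-(\operatorname{Im}\zeta)^2+\text{const}.$$

The trace-free part of the Hessian has eigenvalues $\pm|2\partial_\zeta^2\bar\varphi|$. The product formula for $\vartheta_1$ gives

$$\partial_\zeta^2\ln\vartheta_1(\pi\zeta\,|\,\tau)=-\pi^2\sum_{m\in\mathbb Z}\sin^{-2}\pi(\zeta+m\tau),$$

and (4.1) follows.

For the face diagonal, $\tau=i\sqrt2$ and $\zeta=\tau/2$. Hence

$$w=1+\sqrt2\,\pi\sum_{m\in\mathbb Z}\sinh^{-2}\!\big[(m+\tfrac12)\sqrt2\,\pi\big]=1+\sqrt2\,\pi\,\frac{\vartheta_4''(0)}{\vartheta_4(0)}=1+\frac{4\sqrt2}{\pi}\mathsf K(\mathsf K-\mathsf E).$$

Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals at the singular modulus $\sqrt2-1$. Their classical values [18] are

$$\mathsf E=\frac{\mathsf K}{\sqrt2}+\frac{\pi}{4\sqrt2\,\mathsf K},\qquad \mathsf K^2=\frac{(\sqrt2+1)\,\Gamma(1/8)^2\,\Gamma(3/8)^2}{2^{13/2}\,\pi}.$$

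Substitution gives $w=4(\sqrt2-1)\mathsf K^2/\pi$, which is (4.2).
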